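\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mypar}[1]{\medskip\noindent{\bfseries #1.}~}
\newlist{protocol}{description}{1}
\setlist[protocol]{font=\normalfont\itshape,itemsep=3pt}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\tphi}{\tilde{\phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cnt}{count}
\DeclareMathOperator{\odd}{odd}

\title{New Merlin--Arthur Protocols for Quantified Boolean Formulas}
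\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a randomized verifier can check a single written proof of the value of a \emph{quantified Boolean formula} (QBF) on $n$ variables. This PSPACE-complete problem contains unsatisfiability and the canonical complete problem of every level of the polynomial hierarchy.

Williams (CCC '16) showed that unsatisfiability has such \emph{Merlin--Arthur} proofs that can be checked in time $2^{n/2}$, up to polynomial factors. For QBF he obtained $2^{2n/3}$, but only by letting the verifier speak first. The best known bound without this extra message is $2^{4n/5}$, due to Akmal, Chen, Jin, Raj, and Williams (ITCS '22). This left open whether a single message can match the interactive bound, and whether alternating quantifiers raise the exponent above $1/2$ at all.

We give a Merlin--Arthur protocol for every QBF with running time $2^{3n/5}$, up to polynomial factors. It improves on both earlier protocols and settles the first question. We settle the second for all formulas with $o(n)$ alternations, where we obtain time $2^{n/2+o(n)}$; for a constant number of alternations the overhead is polynomial. For a linear number of alternations, the exponent $1/2$ remains open. Our protocols resemble a stream verification scheme of Ghosh (FSTTCS '20). The prover lists the values of a few heavy nodes of the game tree, a low-degree estimator supplies the values of the many light nodes, and one sum-check certifies that neither made a mistake.
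\end{abstract}

\section{Introduction}\label{sec:intro}

A verifier who tosses coins can often check an answer much faster than we know how to find it. Given polynomially many rounds of conversation with a prover, he can check any PSPACE computation in polynomial time~\cite{LFKN92,Shamir92}. Far less is understood when there is no conversation. In a \emph{Merlin--Arthur protocol}~\cite{Babai85}, an untrusted prover (Merlin) writes down one proof, and a randomized verifier (Arthur) checks it alone. Such a proof can be stored and checked again by anyone. Williams~\cite{Williams16} discovered that this weak form of help already beats exhaustive search: the number of satisfying assignments of a formula on $n$ variables can be certified in time $O^*(2^{n/2})$, where $O^*$ hides polynomial factors. His result refuted the Merlin--Arthur version of the Strong Exponential Time Hypothesis.

The natural next problem is the evaluation of quantified Boolean formulas (QBFs). Here the known bounds are much weaker. Williams gave an $O^*(2^{2n/3})$-time protocol with an additional opening message, in which Arthur sends a random prime. Akmal, Chen, Jin, Raj, and Williams~\cite{ACJRW22} gave the first true Merlin--Arthur protocol with an exponent below $1$. It runs in time $O^*(2^{4n/5})$, and to our knowledge this bound has not been improved. These results leave two questions open.
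\begin{enumerate}[itemsep=0pt,topsep=4pt]
\item Can a Merlin--Arthur protocol for QBF match the exponent $2/3$ of the interactive protocol?
\item Can formulas with alternating quantifiers be certified with exponent $1/2$, like formulas without them?
\end{enumerate}
We know of no earlier positive answer to the second question even for prefixes of the form $\forall x\,\exists y$. The value $1/2$ is a natural target, since Akmal et al.\ show that no algebrizing protocol goes below it, even for unsatisfiability.

In this work, we answer the first question affirmatively and go past it, to the exponent $3/5$. We answer the second affirmatively whenever the number of alternations is $o(n)$. Our protocols resemble a scheme of Ghosh~\cite{Ghosh20} for verifying frequency-based functions of a data stream. The connection is visible with one alternation. Regard each satisfying assignment $(x,y)$ of a formula as one occurrence of the item $x$. Then ``$\forall x\,\exists y$'' is a statement about the number of distinct items, which is a frequency-based function. That scheme has a space-bounded verifier, while ours are time-bounded and handle arbitrarily many alternations.

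\subsection{Setup and Terminology}\label{sec:setup}

A QBF has the form
\[
\Phi = Q_1x_1\,Q_2x_2\cdots Q_nx_n\ \phi(x_1,\ldots,x_n),
\]
where each $Q_i\in\{\exists,\forall\}$, and the \emph{matrix} $\phi$ is an arbitrary formula over $\{\wedge,\vee,\neg\}$. We write $m$ for the number of nodes of $\phi$, and $O^*(\cdot)$ hides factors polynomial in $n$ and $m$. The string $Q_1\cdots Q_n$ is the \emph{prefix}. A \emph{block} is a maximal run of equal quantifiers in it.

The \emph{game tree} of $\Phi$ has a node of depth $i$ for each string $w\in\bits^i$, where $0\le i\le n$. The children of $w$ are $w0$ and $w1$. The \emph{value} of $w$ is the bit
\[
V(w) := Q_{i+1}x_{i+1}\cdots Q_nx_n\ \phi(w,x_{i+1},\ldots,x_n).
\]
For $0\le p\le n$, let $\cnt_p(\Phi):=\sum_{w\in\bits^p}V(w)$. Thus $\cnt_0(\Phi)$ is the truth value of $\Phi$, and $\cnt_n(\Phi)$ is the number of satisfying assignments of $\phi$. Our protocols compute $\cnt_p(\Phi)$ for any given $p$, so they certify both true and false formulas.

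A \emph{Merlin--Arthur (MA) protocol} for a function $F$ is a randomized algorithm, Arthur, that reads an input $I$ and a proof $\pi$, and outputs a value or the rejection symbol $\bot$. It has perfect completeness and soundness error $\eps$ if it satisfies
\begin{itemize}[itemsep=0pt,topsep=4pt]
\item (completeness) for every $I$, some $\pi$ makes Arthur output $F(I)$ with probability $1$;
\item (soundness) for every $I$ and $\pi$, Arthur's output lies outside $\{F(I),\bot\}$ with probability at most $\eps$.
\end{itemize}
The proof is fixed before Arthur tosses any coins. The \emph{running time} is the length of the proof plus Arthur's time on a random-access machine. Merlin's own computation is not restricted.

\subsection{Our Results and Techniques}\label{sec:results}

\mypar{Results} Our main theorem places no restriction on the prefix. We prove it in Section~\ref{sec:general}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
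There is an MA protocol that, given a QBF $\Phi$ with $n$ variables and matrix size $m$, and an integer $0\le p\le n$, computes $\cnt_p(\Phi)$ in time $2^{3n/5}\poly(n,m)$. In particular, it decides whether $\Phi$ is true. It has perfect completeness and soundness error at most $2^{-n}$.
\end{restatable}

With fewer alternations, the same protocol runs faster if we change one component. We prove this in Section~\ref{sec:few}.

\begin{restatable}{theorem}{thmfew}\label{thm:few}
There are an absolute constant $c$ and an MA protocol that, given a QBF $\Phi$ with $n$ variables, matrix size $m$ and $q$ blocks, and an integer $0\le p\le n$, computes $\cnt_p(\Phi)$ in time $2^{n/2}(cn/q)^{2q}\poly(n,m)$. It has perfect completeness and soundness error at most $2^{-n}$.
\end{restatable}

We derive the following consequences in Section~\ref{sec:apps}.

\begin{restatable}{corollary}{corph}\label{cor:ph}
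For every fixed $q$, QBFs with at most $q$ blocks can be decided by an MA protocol in time $O^*(2^{n/2})$. QBFs with $o(n)$ blocks and matrix size $2^{o(n)}$ can be decided by an MA protocol in time $2^{n/2+o(n)}$.
\end{restatable}

\begin{restatable}{corollary}{corproj}\label{cor:proj}
For a formula $\phi(x,y)$ on $n$ variables in total, let $\Pi(\phi):=\{x:\exists y\ \phi(x,y)\}$. There are MA protocols with running time $O^*(2^{n/2})$ that compute $|\Pi(\phi)|$, and that decide whether $\Pi(\phi_1)\subseteq\Pi(\phi_2)$ for two such formulas.
\end{restatable}

\mypar{Techniques} The scheme of Ghosh~\cite{Ghosh20} divides the items of a stream into two kinds. Heavy items are few, so the prover lists their frequencies, and a sum-check confirms that the total discrepancy between the list and the truth is zero. Light items are many, but the function of interest agrees with a low-degree polynomial on them, so a sum-check handles them all together. The items are arranged in a two-dimensional array, with the proof paying for one dimension and the verifier for the other. The verifier tells the two kinds apart by running a small estimation algorithm.

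Our protocols can be described in similar terms. The heavy objects are the nodes at some depth $t$ of the game tree, and Merlin lists their $2^t$ values. The light objects are the nodes further down. Each light value is a function of the leaves below it. If these functions have degree $d$ and circuits of nearly linear size, the two-dimensional sum-check costs about $\sqrt{2^nd}$. Exact polynomials have $d=2^{n-t}$, and balancing $2^t$ against $\sqrt{2^nd}$ gives the exponent $2/3$. To do better we need a smaller degree.

Randomized estimators provide one. Over $\FF_2$, a game tree with $N$ leaves has probabilistic degree $\tO(\sqrt N)$, and much less if it has few alternations. However, as Ghosh points out in the streaming setting, a randomized estimator is hard to use when the two parties share no coins. Merlin cannot write the sum-check proof unless he knows the estimator, and if he chooses it himself, he can choose one that errs in his favor.

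We let Merlin choose, and we extend the zero-discrepancy check to cover his choice. He sends a separate estimator for \emph{every} level below depth $t$. These assign a label to each light node. Arthur then checks that every label is the AND or the OR of the two labels below it. If no check fails, all labels are correct, however the estimators were chosen. Each estimator reads the leaves directly, and no estimator is ever fed the output of another. Hence the audit only doubles the degree, regardless of the height of the tree.

One difficulty remains. The estimators work modulo $2$, where two failed checks would cancel in a sum. We therefore run the sum-check over an extension of $\ZZ/2^L\ZZ$, in which a low-degree polynomial turns a parity into an exact $0$ or $1$. Arthur can then count the failures.

\subsection{Related Work}\label{sec:related}

The closest results are the two QBF protocols already mentioned. Williams~\cite{Williams16} splits the variables into a top part and a bottom part. He arithmetizes the bottom part with sums and products, using products for the less frequent quantifier, and evaluates it on all assignments to the top part with his batch evaluation protocol. Arthur's random prime keeps the numbers small. Akmal et al.~\cite{ACJRW22} remove this message at the cost of raising the exponent from $2/3$ to $4/5$. We borrow from Williams the split, the choice of which quantifier to multiply, and the interpolation of a list of points by a curve. Bj\"orklund and Kaski~\cite{BK16} independently developed similar proofs for counting problems. For bounded-width CNFs with a single block, Akmal et al.\ go below the exponent $1/2$, and subexponential algorithms have recently been announced (see the discussion in~\cite{Trabelsi26}). Those results do not cover alternation or general matrices, and we do not use them.

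The two-dimensional form of the sum-check protocol~\cite{LFKN92} is due to Aaronson and Wigderson~\cite{AW09}. Chakrabarti, Cormode, McGregor, and Thaler~\cite{CCMT14} applied it to data streams and introduced the heavy/light division for frequency-based functions, which Ghosh~\cite{Ghosh20} simplified and improved. Chakrabarti, Cormode, Goyal, and Thaler~\cite{CCGT14} let the prover supply a hash function whose behavior the verifier then checks.

Probabilistic polynomials go back to Razborov~\cite{Razborov87} and Smolensky~\cite{Smolensky87}. Our estimator for few blocks follows the analysis of bounded-depth formulas by Rossman and Srinivasan~\cite{RS17}. Gur and Raz~\cite{GR13} and Goldreich and Rothblum~\cite{GR20} use such polynomials in proof systems where the coins are public or come from the verifier. Detecting the errors of a probabilistic polynomial appears in the work of Braverman~\cite{Braverman10}, and testing an untrusted procedure against a self-reduction is familiar from program checking~\cite{BK95}. Modulus amplification comes from Toda~\cite{Toda91} and Beigel and Tarui~\cite{BT94}, and sum-check has been run over rings before~\cite{CCKP19}. Our contribution is the audit of Section~\ref{sec:audit}, which combines these tools so that any probabilistic polynomial of nearly linear size for game trees yields an MA protocol, together with the resulting bounds.

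\section{Preliminaries}\label{sec:prelim}

We collect here the algebraic notions and standard facts that the protocols use. We write $[N]$ for $\{1,\ldots,N\}$.

A \emph{circuit} has input gates, the constants $0$ and $1$, and gates $+,-,\times$ of fan-in two. Some of its gates are designated as outputs. Its \emph{size} is the number of gates, including the inputs. Constants have formal degree $0$ and inputs have formal degree $1$. A gate $+$ or $-$ takes the maximum of the formal degrees of its arguments, and a gate $\times$ takes their sum. The \emph{degree} of a circuit is the largest formal degree of a gate. Each gate computes an integer polynomial whose total degree is at most its formal degree, so a circuit can be evaluated over any commutative ring. The parity of an output depends only on the parities of the inputs. Feeding gates of formal degree at most $d'$ into a circuit of degree $d$ produces gates of formal degree at most $dd'$.

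Replacing $\neg A$, $A\wedge B$ and $A\vee B$ by $1-A$, $AB$ and $A+B-AB$ turns the matrix $\phi$ into a circuit $\tphi$ that agrees with $\phi$ on $\bits^n$. It has size $O(n+m)$ and degree at most $m$. Likewise, put $g_i(A,B):=AB$ if $Q_i=\forall$, and $g_i(A,B):=A+B-AB$ if $Q_i=\exists$. The values in the game tree are determined by
\begin{equation}\label{eq:rec}
V(w)=\phi(w)\ \text{ if }|w|=n,\qquad
V(w)=g_{|w|+1}\bigl(V(w0),V(w1)\bigr)\ \text{ if }|w|<n.
\end{equation}

For a string $\bQ\in\{\exists,\forall\}^\ell$, let $T_\bQ:\bits^{2^\ell}\to\bits$ be the function that maps the leaf values of a game tree with prefix $\bQ$ to its root value. For the empty string, $T_\bQ$ is the identity on one bit. For a node $w$ of $\Phi$ at depth $i$, let $u_w:=(\phi(w,y))_{y\in\bits^{n-i}}$ be the vector of leaves below it. Then $V(w)=T_{Q_{i+1}\cdots Q_n}(u_w)$.

Let $s,d\ge1$. An \emph{$(s,d)$-estimator with error $\eps$} for $f:\bits^N\to\bits$ is a distribution over single-output circuits $G$ with $N$ inputs, size at most $sN$ and degree at most $d$, such that
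\[
\forall u\in\bits^N:\quad \Pr_G\bigl[G(u)\not\equiv f(u)\pmod 2\bigr]\le\eps .
\]
This is a probabilistic polynomial over $\FF_2$ with a bound on its circuit size. When we do not mention the error, it is $1/8$.

\begin{fact}\label{fact:amplify}
There is an absolute constant $c_0$ such that, if $f$ has an $(s,d)$-estimator, then for every integer $k\ge1$ it has a $(c_0k^2s,\,3kd)$-estimator with error $2^{-k}$.
\end{fact}
\begin{proof}
Take the majority of $2k+1$ independent copies. The probability that at least $k+1$ copies err is at most $2^{2k+1}8^{-(k+1)}\le2^{-k}$. It remains to compute the majority of bits $y_1,\ldots,y_{2k+1}$. The indicator $e_{i,j}$ that exactly $j$ of the first $i$ bits equal $1$ satisfies $e_{i,j}=(1-y_i)e_{i-1,j}+y_ie_{i-1,j-1}$. So the majority $\sum_{j>k}e_{2k+1,j}$ has a circuit of size $O(k^2)$ and degree $2k+1\le 3k$.
\end{proof}

Our sum-check runs over the following ring. Let $L\ge1$, and let $k$ have the form $2\cdot3^j$. Then $\theta^k+\theta^{k/2}+1$ is irreducible over $\FF_2$~\cite[Theorem~1.1.28]{vanLint99}. Define
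\[
R_{L,k}:=(\ZZ/2^L\ZZ)[\theta]\big/(\theta^k+\theta^{k/2}+1).
\]
It contains $\ZZ/2^L\ZZ$ as a subring. Let $E\subseteq R_{L,k}$ consist of the $2^k$ elements whose coefficients in the basis $1,\theta,\ldots,\theta^{k-1}$ are all $0$ or $1$.

\begin{fact}\label{fact:ring}
The difference of two distinct elements of $E$ is a unit. A nonzero polynomial of degree $\Delta$ over $R_{L,k}$ has at most $\Delta$ roots in $E$. Ring operations, including inversion of units, take time $\poly(L,k)$.
\end{fact}
\begin{proof}
Reducing $R_{L,k}$ modulo $2$ gives the field $\FF_{2^k}$. If $\alpha$ is nonzero modulo $2$, inversion in this field yields $\alpha'$ and $\eta$ with $\alpha\alpha'=1-2\eta$. Then $\alpha'\sum_{i<L}(2\eta)^i$ is the inverse of $\alpha$. Distinct elements of $E$ are distinct modulo $2$, so their difference is a unit.

For the root bound, use induction on $\Delta$. A nonzero constant has no roots. If $P(\alpha)=0$ with $\alpha\in E$, division by the monic polynomial $X-\alpha$ gives $P=(X-\alpha)P_1$, where $P_1\ne0$ has degree $\Delta-1$. Any other root $\alpha''\in E$ of $P$ is a root of $P_1$, since $\alpha''-\alpha$ is a unit.
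\end{proof}

\begin{fact}[{\cite{CK91}, \cite[Chapter~10]{vzGG13}}]\label{fact:fast}
Over any commutative ring with $1$, a polynomial of degree less than $N$ can be evaluated at $N$ given points with $N\poly(\log N)$ ring operations. If the pairwise differences of the points are units, the same number of operations, including inversions of units, suffices to interpolate a polynomial of degree less than $N$ from given values at these points.
\end{fact}

\section{Certifying Quantified Boolean Formulas}\label{sec:main}

In Section~\ref{sec:odd}, we give a subroutine that counts how often a circuit takes an odd value on a list of points. In Section~\ref{sec:protocols}, we use it to audit estimators, and we construct the estimators needed for the two theorems. Section~\ref{sec:apps} derives the corollaries.

\subsection{Extension of Sum-Check to Counting Odd Values}\label{sec:odd}

The input is a list $z_1,\ldots,z_K\in\bits^a$, where $K$ is a power of two, and a circuit $C$ with $a$ inputs, size at most $S$, and degree at most $D\ge1$. Call its outputs $C_1,\ldots,C_M$, where $M\le S$. We want to compute
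\[
\odd(C):=\bigl|\{(i,j)\in[K]\times[M]: C_j(z_i)\text{ is an odd integer}\}\bigr|
\]
with soundness error $2^{-\kappa}$, for a given integer $\kappa\ge1$. In this subsection, $\tO(\cdot)$ hides factors polynomial in $\kappa$ and $\log(KSD)$.

Let $L$ be the least integer with $2^L>KS$, so that $\odd(C)<2^L$. Define
\[
\mu(Y):=1-(1-Y^L)^L .
\]
If $y$ is even, then $2^L$ divides $y^L$, so $\mu(y)\equiv0\pmod{2^L}$. If $y$ is odd, then $1-y^L$ is even, so $\mu(y)\equiv1\pmod{2^L}$. Therefore
\begin{equation}\label{eq:mu}
\odd(C)\equiv\sum_{i\in[K]}\sum_{j\in[M]}\mu\bigl(C_j(z_i)\bigr)\pmod{2^L}.
\end{equation}

Write $K=hv$, with $v$ to be chosen below, and arrange the list as an $h\times v$ array $(z_{x,y})$. Let $k$ be the least number of the form $2\cdot3^j$ with $2^k\ge2^\kappa hDL^2$. We work over $R:=R_{L,k}$. Let $\alpha_1,\ldots,\alpha_h$ be the first $h$ elements of $E$ in lexicographic order. By Facts~\ref{fact:ring} and~\ref{fact:fast}, for each $y\in[v]$ there is a tuple $Z_y(X)$ of $a$ polynomials over $R$, each of degree less than $h$, with $Z_y(\alpha_x)=z_{x,y}$ for all $x\in[h]$. Define
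\begin{equation}\label{eq:P}
P(X):=\sum_{y\in[v]}\sum_{j\in[M]}\mu\bigl(C_j(Z_y(X))\bigr).
\end{equation}
This polynomial has degree less than $hDL^2$. By \eqref{eq:mu}, we have in $R$ that
\begin{equation}\label{eq:sumP}
\sum_{x\in[h]}P(\alpha_x)=\odd(C).
\end{equation}

\begin{protocol}
\item[Help message.] Merlin sends the coefficients of a polynomial $P'\in R[X]$ of degree less than $hDL^2$, which he claims is $P$.

\item[Verification and output.] Arthur picks $r\in E$ uniformly at random. He interpolates the tuples $Z_y$, evaluates them at $r$, and computes $P(r)$ from \eqref{eq:P}. He rejects if $P'(r)\ne P(r)$. Otherwise he computes $\sum_{x\in[h]}P'(\alpha_x)$. If this sum lies in $\ZZ/2^L\ZZ$, he outputs its representative in $\{0,\ldots,2^L-1\}$, and if not, he rejects.

\item[Error probability.] If $P'=P$, Arthur outputs $\odd(C)$ for every $r$, by \eqref{eq:sumP} and $\odd(C)<2^L$. If $P'\ne P$, he rejects unless $r$ is a root of $P'-P$. By Fact~\ref{fact:ring}, this has probability at most $hDL^2/2^k\le2^{-\kappa}$.

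\item[Help and verification costs.] Each ring operation takes time $\tO(1)$. The proof has $\tO(hD)$ bits. By Fact~\ref{fact:fast}, evaluating $P'$ at $r,\alpha_1,\ldots,\alpha_h$ takes time $\tO(hD)$. Interpolating the $va$ polynomials and evaluating them at $r$ takes time $\tO(vah)=\tO(Ka)$. The $v$ evaluations of $C$, with $\mu$ applied to each output, take time $\tO(vS)$. The total is $\tO(Ka+hD+vS)$.
\end{protocol}

It remains to choose $v$. Put $v^*:=\sqrt{KD/S}$. If $v^*<1$, take $v=1$; then $vS=S$ and $hD=KD\le\sqrt{KSD}$. If $v^*>K$, take $v=K$; then $hD=D$ and $vS\le\sqrt{KSD}$. Otherwise take the largest power of two not exceeding $v^*$; then both $hD$ and $vS$ are at most $2\sqrt{KSD}$. This proves the following lemma.

\begin{lemma}\label{lem:odd}
Given $K$ points in $\bits^a$, with $K$ a power of two, and a circuit $C$ of size at most $S$ and degree at most $D$, the number $\odd(C)$ can be computed by an MA protocol in time
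\[
\tO\bigl(Ka+S+D+\sqrt{KSD}\bigr),
\]
with perfect completeness and soundness error at most $2^{-\kappa}$.
\end{lemma}

\begin{remark}
Batch evaluation~\cite{Williams16} recovers the value of a circuit at each of the $K$ points, with a proof of length about $KD$. We need only a total over the points. This lets us move a factor $v$ from the proof to Arthur's evaluation.
\end{remark}

\subsection{Protocols for Quantified Boolean Formulas}\label{sec:protocols}

Section~\ref{sec:audit} turns any family of estimators for game trees into an MA protocol. Sections~\ref{sec:general} and~\ref{sec:few} supply two such families.

\subsubsection{Auditing estimators chosen by Merlin}\label{sec:audit}

Fix $\Phi$, $p$, and a depth $t\in\{0,\ldots,n\}$, and put $b:=n-t$. Assume that $T_{Q_{i+1}\cdots Q_n}$ has an $(s,d)$-estimator for every $t\le i<n$, where $s,d\le2^{O(n)}$ and Arthur knows $t,s,d$. Put $s':=c_0n^2s$ and $d':=3nd$. Call a sequence $G_t,\ldots,G_{n-1}$ of single-output circuits \emph{admissible} if each $G_i$ has $2^{n-i}$ inputs, size at most $s'2^{n-i}$, and degree at most $d'$. We always let $G_n$ be the identity circuit on one input. An admissible sequence gives every node $w$ of depth at least $t$ the \emph{label}
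\[
\lambda(w):=G_{|w|}(u_w)\bmod 2 .
\]

Some admissible sequence labels every such node correctly. Indeed, fix $i$ with $t\le i<n$. By Fact~\ref{fact:amplify} with $k=n$, the function $T_{Q_{i+1}\cdots Q_n}$ has an $(s',d')$-estimator with error $2^{-n}$. There are $2^i<2^n$ nodes at depth $i$. By the union bound, some circuit $G_i$ in the support of this estimator is correct on $u_w$ for all of them.

Now take an \emph{arbitrary} admissible sequence, and an arbitrary table of bits $(V'(z))_{z\in\bits^t}$. We construct an \emph{audit circuit} $A$ with inputs $(z,\xi)$, where $z$ is a tuple of $t$ variables and $\xi$ is one more variable. It has three parts.
\begin{enumerate}[itemsep=1pt,topsep=4pt]
\item For each $y\in\bits^b$, it computes $\Lambda_y:=\tphi(z,y)$.
\item For each string $y$ with $|y|<b$, it computes
\[
\Lambda_y:=G_{t+|y|}\bigl((\Lambda_{yy'})_{y'\in\bits^{b-|y|}}\bigr).
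\]
The arguments here are all gates from the first part.
\item Its outputs are $\Lambda_\varnothing-\xi$, where $\varnothing$ is the empty string, and
\[
\Lambda_y-g_{t+|y|+1}(\Lambda_{y0},\Lambda_{y1})\qquad\text{for each $y$ with }|y|<b .
\]
\end{enumerate}
We evaluate $A$ on the list of the $2^t$ points $(z,V'(z))$, for $z\in\bits^t$. At such a point, the parity of $\Lambda_y$ is $\lambda(zy)$.

We claim that
\begin{equation}\label{eq:audit}
\odd(A)=0\quad\Longleftrightarrow\quad
\begin{cases}
\lambda(w)=V(w)&\text{for all $w$ with }|w|\ge t,\text{ and}\\
V'(z)=V(z)&\text{for all }z\in\bits^t.
\end{cases}
\end{equation}
By construction, $\odd(A)=0$ holds if and only if $V'(z)=\lambda(z)$ for all $z\in\bits^t$ and
\[
\lambda(w)=g_{|w|+1}\bigl(\lambda(w0),\lambda(w1)\bigr)\qquad\text{whenever }t\le|w|<n .
\]
The true values satisfy these equations by \eqref{eq:rec}. Conversely, suppose that the equations hold. At the leaves, $\lambda(w)=\phi(w)=V(w)$ for every choice of circuits. Induction from depth $n$ up to depth $t$, using \eqref{eq:rec}, gives $\lambda(w)=V(w)$ throughout. Hence also $V'(z)=V(z)$, and \eqref{eq:audit} follows.

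Next we bound the size and degree of $A$. The first part has size $O(2^b(n+m))$. For each depth $i$, the second part has $2^{i-t}$ copies of $G_i$, of total size at most $2^{i-t}\cdot s'2^{n-i}=s'2^b$. The third part has size $O(2^b)$. Every $\Lambda_y$ has formal degree at most $d'm$, and the third part at most doubles this. So $A$ has
\begin{equation}\label{eq:size}
\text{size}\quad O\bigl(2^b(m+ns')\bigr)=O^*(2^bs)
\qquad\text{and degree at most}\quad 2d'm=O^*(d).
\end{equation}

If $p>t$, let $B$ be the circuit with the same gates as $A$ whose outputs are the $\Lambda_y$ with $|y|=p-t$. On the same list of points, $\odd(B)=\sum_{w\in\bits^p}\lambda(w)$. The protocol is as follows.

\begin{protocol}
\item[Help message.] Merlin sends the table $V'$, the circuits $G_t,\ldots,G_{n-1}$, and the proof of Lemma~\ref{lem:odd} for $A$, with $\kappa=n$. If $p>t$, he also sends the proof for $B$. All of this is one message.

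\item[Verification and output.] Arthur checks that the circuits are admissible, by counting gates and computing formal degrees in topological order. He rejects as soon as a bound is exceeded. He builds $A$, runs the verifier of Lemma~\ref{lem:odd} on it, and rejects unless it outputs $0$.

If $p\le t$, he takes $V'$ as the values at depth $t$, applies \eqref{eq:rec} up to depth $p$, and outputs the sum of the values there. If $p>t$, he runs the verifier of Lemma~\ref{lem:odd} on $B$ and returns its output.

\item[Error probability.] An honest Merlin sends the true table, circuits that label every node correctly, and honest sum-check proofs. By \eqref{eq:audit} and Lemma~\ref{lem:odd}, Arthur then always outputs $\cnt_p(\Phi)$.

For soundness, fix any message whose circuits are admissible. It determines $A$, $B$ and the list of points before any coin is tossed. If $\odd(A)\ne0$, Arthur rejects except with probability $2^{-n}$. If $\odd(A)=0$, then the table and all labels are correct by \eqref{eq:audit}. In this case, for $p\le t$ Arthur cannot output a wrong value. For $p>t$ we have $\odd(B)=\cnt_p(\Phi)$, so he outputs a wrong value with probability at most $2^{-n}$.

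\item[Help and verification costs.] The table has $2^t$ bits, and evaluating the tree above it takes time $O^*(2^t)$. Sending and checking the circuits, and building $A$ and $B$, takes time $O^*(2^bs)$. We call Lemma~\ref{lem:odd} at most twice, with $K=2^t$, $a=t+1$, and the bounds \eqref{eq:size}. Each call takes time $O^*(2^t+2^bs+d+\sqrt{2^t\cdot2^bs\cdot d})$.
\end{protocol}

We have established the following lemma.

\begin{lemma}\label{lem:audit}
Let $t\in\{0,\ldots,n\}$ and $s,d\le2^{O(n)}$ be given, and suppose that $T_{Q_{i+1}\cdots Q_n}$ has an $(s,d)$-estimator for every $t\le i<n$. Then $\cnt_p(\Phi)$ can be computed by an MA protocol in time
\[
O^*\bigl(2^t+2^{n-t}s+d+\sqrt{2^n\,s\,d}\,\bigr),
\]
with perfect completeness and soundness error at most $2^{-n}$.
\end{lemma}

\begin{remark}
The estimators are used only to prove completeness, and they only need to exist. Arthur never has to know how the circuits $G_i$ were produced. The exact circuit for $T_\bQ$ given by \eqref{eq:rec} is an $(O(1),2^{|\bQ|})$-estimator. With it and $t=\lceil2n/3\rceil$, the lemma already matches the exponent $2/3$ of~\cite{Williams16} without interaction.
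\end{remark}

\subsubsection{Exponent $3/5$ for arbitrary prefixes}\label{sec:general}

Let $\bQ\in\{\exists,\forall\}^\ell$ with $\ell\ge1$. We construct an estimator for $T_\bQ$ of degree $O(\ell\,2^{\ell/2})$. It is a characteristic-two version of the arithmetization in~\cite{Williams16}, followed by a zero test.

If $\bQ'$ is obtained from $\bQ$ by exchanging $\exists$ and $\forall$, then $T_\bQ(u)=1-T_{\bQ'}(\mathbf 1-u)$. This transformation keeps the degree and adds $O(2^\ell)$ gates. We may therefore assume that at most $\ell/2$ of the quantifiers in $\bQ$ are universal.

Put $k:=\ell+3$, and pick $\rho_0,\ldots,\rho_{\ell-1}\in\FF_{2^k}$ independently and uniformly. Given the leaf values $u\in\bits^{2^\ell}$, assign an element $\sigma(w)\in\FF_{2^k}$ to each node $w$ of the tree. At a leaf, $\sigma(w)$ is its bit. At an internal node of depth $i$, let
\[
\sigma(w):=
\begin{cases}
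\sigma(w0)+\rho_i\,\sigma(w1)&\text{if the quantifier at $w$ is }\exists,\\
\sigma(w0)\,\sigma(w1)&\text{if the quantifier at $w$ is }\forall.
\end{cases}
\]
The estimator outputs $1$ if $\sigma(\varnothing)\ne0$, and $0$ otherwise.

To bound the error, fix $u$. Say that an existential node $w$ \emph{cancels} if $\sigma(w)=0$ although $\sigma(w0)$ and $\sigma(w1)$ are not both zero. If $w$ has depth $i$, these two elements depend only on the $\rho_j$ with $j>i$. Condition on those. If $\sigma(w1)=0$, then $w$ cannot cancel, and otherwise exactly one value of $\rho_i$ makes it cancel. So some node cancels with probability at most $2^\ell\cdot2^{-k}=1/8$. If no node cancels, induction from the leaves shows that $\sigma(w)\ne0$ exactly when $w$ has value $1$. At universal nodes, this uses that a field has no zero divisors.

To obtain a circuit, fix a basis of $\FF_{2^k}$ over $\FF_2$ that contains $1$, and represent each $\sigma(w)$ by $k$ gates whose parities are its coordinates. For fixed $\rho_i$, an existential node applies an $\FF_2$-linear map to the coordinates of its children. This takes $O(k^2)$ additions and does not increase the degree. A universal node applies a bilinear map. This takes $O(k^3)$ gates and at most doubles the degree. Hence the coordinates $\sigma_1,\ldots,\sigma_k$ of $\sigma(\varnothing)$ have formal degree at most $2^{\ell/2}$. The output is
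\[
1-\prod_{j=1}^k(1-\sigma_j),
\]
which is odd exactly when $\sigma(\varnothing)\ne0$. The circuit has size $O(k^32^\ell)$ and degree at most $k2^{\ell/2}$. This gives the next lemma.

\begin{lemma}\label{lem:sqrt}
For every $\ell\ge1$ and $\bQ\in\{\exists,\forall\}^\ell$, the function $T_\bQ$ has an $\bigl(O(\ell^3),\,(\ell+3)2^{\ell/2}\bigr)$-estimator.
\end{lemma}

Now take $t:=\lceil3n/5\rceil$. Every suffix $Q_{i+1}\cdots Q_n$ with $i\ge t$ has length at most $2n/5$. By Lemma~\ref{lem:sqrt}, we may apply Lemma~\ref{lem:audit} with $s=O(n^3)$ and $d=(n+3)2^{n/5}$. The running time is
\[
O^*\bigl(2^{3n/5}+2^{2n/5}+2^{n/5}+\sqrt{2^n\cdot2^{n/5}}\,\bigr)=O^*(2^{3n/5}).
\]
This completes the proof of our main theorem.

\thmmain*

\subsubsection{Exponent $1/2$ for prefixes with few blocks}\label{sec:few}

A long block can be handled at much lower degree. We use Razborov's polynomial for OR~\cite{Razborov87}, and we reduce the error one block at a time, as Rossman and Srinivasan do~\cite{RS17}. We give the details because we also need a bound on the size.

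For a string $\bQ$ with blocks of lengths $\beta_1,\ldots,\beta_q$, define
\[
W(\bQ):=\prod_{j=1}^q(c\beta_j),
\]
where $c\ge1$ is a sufficiently large absolute constant. We show by induction on $q$ that $T_\bQ$ has a $(W(\bQ)^2,W(\bQ))$-estimator. For $q=0$, the identity circuit is a $(1,1)$-estimator.

For $q\ge1$, let $\bQ$ consist of a block of length $\beta$ followed by a string $\bQ'$ with $q-1$ blocks. Put $\ell:=|\bQ|$ and $W':=W(\bQ')$. By the induction hypothesis and Fact~\ref{fact:amplify}, the function $T_{\bQ'}$ has an estimator with parameters
\[
\bigl(c_0(\beta+4)^2W'^2,\ 3(\beta+4)W'\bigr)\qquad\text{and error }2^{-\beta-4}.
\]
Apply it to each of the $2^\beta$ subtrees below the first block, and call the outputs $o_1,\ldots,o_{2^\beta}$. By the union bound, all their parities are correct except with probability $1/16$. Independently, pick four uniformly random sets $I_1,\ldots,I_4\subseteq[2^\beta]$. Output
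\[
1-\prod_{j=1}^4\Bigl(1-\sum_{i\in I_j}o_i\Bigr)\quad\text{for an $\exists$ block,}
\qquad
\prod_{j=1}^4\Bigl(1-\sum_{i\in I_j}(1-o_i)\Bigr)\quad\text{for a $\forall$ block.}
\]
Consider an $\exists$ block. If all the $o_i$ are even, the output is even. If some $o_i$ is odd, the four sums have independent uniform parities, so the output is odd except with probability $1/16$. The case of a $\forall$ block is dual. The total error is thus at most $1/8$.

Since $\beta\ge1$, the degree is at most $12(\beta+4)W'\le60\beta W'$. The size is at most
\[
2^\beta\cdot c_0(\beta+4)^2W'^2\,2^{\ell-\beta}+O(2^\beta)=O(\beta^2W'^2\,2^\ell),
\]
with an absolute implied constant. For $c$ large enough, these are at most $c\beta W'=W(\bQ)$ and $W(\bQ)^22^\ell$, respectively. This completes the induction.

\begin{lemma}\label{lem:blocks}
For every quantifier string $\bQ$, the function $T_\bQ$ has a $(W(\bQ)^2,W(\bQ))$-estimator.
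\end{lemma}

Let $\Phi$ have $q$ blocks, and put $W:=W(Q_1\cdots Q_n)$. The block lengths sum to $n$, so the AM--GM inequality gives $W\le(cn/q)^q\le2^{O(n)}$. Passing to a suffix removes some blocks and shortens at most one, so it does not increase $W(\cdot)$. By Lemma~\ref{lem:blocks}, we may apply Lemma~\ref{lem:audit} with $t=\lceil n/2\rceil$, $s=W^2$ and $d=W$. The running time is
\[
O^*\bigl(2^{n/2}+2^{n/2}W^2+W+2^{n/2}W^{3/2}\bigr)=O^*(2^{n/2}W^2).
\]
This proves our second theorem.

\thmfew*

\begin{remark}
The two protocols differ only in the depth $t$ and in the circuits that an honest Merlin sends. Arthur can read off from the prefix which bound is smaller. The second protocol uses estimators only below depth $\lceil n/2\rceil$, so alternations among the first half of the variables cost nothing.
\end{remark}

\subsection{Special Instances and Applications}\label{sec:apps}

Deciding QBFs with $q$ blocks is the canonical complete problem for $\Sigma_q^{\mathrm p}$ or $\Pi_q^{\mathrm p}$, according to the first quantifier. For constant $q$, the factor $(cn/q)^{2q}$ in Theorem~\ref{thm:few} is polynomial in $n$. For $q=\delta n$, its logarithm is $2\delta\log(c/\delta)\cdot n$, and $\delta\log(c/\delta)\to0$ as $\delta\to0$. Taking $p=0$ gives the following.

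\corph*

Thus every fixed level of the polynomial hierarchy is certified within the time bound known for unsatisfiability of general formulas, up to polynomial factors.

Computing $|\Pi(\phi)|$ is known as projected model counting. It is the succinct form of the distinct elements problem that motivated our approach. Let $x$ consist of $p$ variables, and let $\Phi:=\exists x\,\exists y\ \phi(x,y)$. This formula has one block, and $|\Pi(\phi)|=\cnt_p(\Phi)$, so Theorem~\ref{thm:few} applies. For inclusion, observe that $\Pi(\phi_1\vee\phi_2)=\Pi(\phi_1)\cup\Pi(\phi_2)$. Hence $\Pi(\phi_1)\subseteq\Pi(\phi_2)$ if and only if $|\Pi(\phi_1\vee\phi_2)|=|\Pi(\phi_2)|$. Merlin sends the proofs for both counts in one message. Repeating each verification twice on the same proof keeps the total soundness error at most $2^{-n}$.

\corproj*

\section{Conclusions and Open Problems}

We have lowered the Merlin--Arthur exponent for quantified Boolean formulas from $4/5$ to $3/5$, which is also below the exponent $2/3$ known with an opening random message. For $o(n)$ alternations we reached $1/2$. Any further improvement in that regime would give a faster protocol for the unsatisfiability of general formulas, and would have to avoid the algebrization barrier of~\cite{ACJRW22}.

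The main remaining question is whether the exponent $1/2$ can be reached for every prefix. A concrete case in which we cannot beat $3/5$ is that of true formulas with prefix $\forall^{3n/5}(\forall\exists)^{n/5}$. Lemma~\ref{lem:audit} reduces progress to a question that does not mention proofs. If all game trees of height $\ell$ have $(2^{o(\ell)},2^{\gamma\ell+o(\ell)})$-estimators, then choosing $t\approx\frac{1+\gamma}{2+\gamma}n$ gives the exponent $\frac{1+\gamma}{2+\gamma}$. Lemma~\ref{lem:sqrt} achieves $\gamma=1/2$. Does the alternating binary tree with $N$ leaves have probabilistic polynomials over $\FF_2$ of degree $N^{1/2-\Omega(1)}$ and nearly linear size? The probabilistic degree of general De~Morgan formulas also arises in depth reduction~\cite{GKW21}. Finally, we do not know whether Theorem~\ref{thm:few} extends to prefixes with a constant number of majority quantifiers.

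\end{document}
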